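\documentclass[12pt]{amsart}

\usepackage{amssymb,bm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hker}{\mathrm{Hker}}
\newcommand{\bdot}{\bm\cdot}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf E}
\newcommand{\bl}{\mathbf L}

\title[A short proof of Lagrange's theorem in species]
{A Short Proof of Lagrange's Theorem for Hopf Monoids in Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguiar and Lauve proved that a connected Hopf monoid $\bh$ in species is
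free over each of its Hopf submonoids $\bk$. We derive this directly from
the axioms: for any subspecies $\bq$ complementary to $\bk_+\bh$, the
product $\bk\bdot\bq\to\bh$ is bijective. The plan goes back to Milnor and
Moore. For species, its main step reduces to applying one component of the
coproduct. The proof needs no Hopf modules, filtrations, antipode or
coassociativity. It also covers coideal submonoids, and shows what remains
of the theorem in positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

To prove Lagrange's theorem for a group $H$ and a subgroup $K$, one picks a
set $Q$ of coset representatives and checks that multiplication
$K\times Q\to H$ is a bijection. The corresponding property of a Hopf
algebra is freeness over its Hopf subalgebras. It was established in the
connected graded case by Milnor and Moore~\cite{MM}, in the pointed case by
Radford~\cite{Rad}, and in the finite dimensional case by Nichols and
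Zoeller~\cite{NZ}.

Aguiar and Lauve~\cite{AL} obtained the version for species: if $\bk$ is a
Hopf submonoid of a connected Hopf monoid $\bh$, then
$\bh\cong\bk\bdot(\bh/\bk_+\bh)$ as left $\bk$-modules. (See also the
survey~\cite{AM13}.) Their proof, the only one for species that we know in
the literature, is modeled on Radford's. It filters $\bh$ by iterated
wedges of $\bk$, makes each layer a Hopf module, and applies Takeuchi's
categorical form~\cite{Tak} of the fundamental theorem of Hopf modules. The
layers are then split off one by one, the coradical filtration shows that
they exhaust $\bh$, and a last step identifies the generators with
$\bh/\bk_+\bh$.

We prove the same result (Theorem~\ref{t:main}) without any of these tools.
As for groups, we pick representatives, here a complement $\bq$ of
$\bk_+\bh$, and check that multiplication $\bk\bdot\bq\to\bh$ is bijective.
Surjectivity is a short induction. For injectivity, an element of
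$\bk\bdot\bq$ has one term for each decomposition $I=S\sqcup T$, and a
nonzero term with $S$ minimal can be read off from the product by applying
$\Delta_{S,T}$.

Two ideas are borrowed. Choosing a complement and detecting relations with
the coproduct is the method of Milnor and Moore. The identity
$\Delta_{S,T}\mu_{S,T}=\id$, with which we shorten their method, is a
standard property of connected Hopf monoids~\cite[Chapter~8]{AM10}. Aguiar
and Lauve use it in~\cite[Section~4]{AL} for dimension estimates that are
independent of their main theorem.

Section~\ref{s:algebras} outlines the argument of Milnor and Moore, for
comparison only. Section~\ref{s:monoids} contains the definitions and the
complete proof. Section~\ref{s:consequences} weakens the hypotheses and
shows that the one on the characteristic cannot be dropped.

The base field $\field$ has characteristic $0$ until
Section~\ref{s:consequences}. Species may be infinite dimensional unless we
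say otherwise.

\section{The classical argument for Hopf algebras}\label{s:algebras}

The closest precedent for our proof is that of the following result
\cite[Proposition~1.7 and Theorem~4.4]{MM}.

\begin{theorem}[Milnor--Moore]
Suppose $K$ is a graded Hopf subalgebra of a connected graded Hopf algebra
$H$. Write $K_+$ for its part of positive degree and put $Q=H/K_+H$. Then
the graded left $K$-modules $H$ and $K\otimes Q$ are isomorphic.
\end{theorem}

A graded linear section of $H\to Q$ gives a $K$-linear map
$K\otimes Q\to H$, which is onto by induction on the degree. To see that it
is injective, one forms the coaction $H\to H\otimes Q$ and verifies that it
is $K$-linear. One then filters $K\otimes Q$ and $H\otimes Q$ by the degree
in $Q$, verifies that the composite $K\otimes Q\to H\to H\otimes Q$
respects the filtrations, and computes the associated graded map, which
turns out to be the inclusion.

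We keep the first half of this argument and shorten the second. In a graded
Hopf algebra, the composite $H_i\otimes H_j\to H_{i+j}\to H_i\otimes H_j$
of product and coproduct has cross terms. For $\field[x]$ with $x$
primitive of degree $1$, it is multiplication by $\binom{i+j}{i}$. When
degrees are replaced by disjoint sets there are no cross terms, and the
coproduct simply undoes the product. This fact takes the place of the
coaction, its linearity and the two filtrations.

\section{A direct proof for Hopf monoids in species}\label{s:monoids}

Our terminology is that of~\cite{AL} and~\cite[Chapter~8]{AM10}. We spell
out all that the proof requires.

\subsection{Species and Hopf monoids}\label{ss:definitions}

A \emph{species} $\bp$ assigns a vector space $\bp[I]$ to each finite set
$I$ and, functorially, a linear map $\bp[\sigma]$ to each bijection
$\sigma$. Morphisms are natural transformations. The \emph{Cauchy product}
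is given by
\[
(\bp\bdot\bq)[I]=\bigoplus_{S\sqcup T=I}\bp[S]\otimes\bq[T].
\]

Every subspecies $\bu\subseteq\bp$ has a complementary subspecies. This is
Maschke's theorem, with the usual proof. For each $n$, pick a linear
projection $e_n$ of $\bp[\{1,\dots,n\}]$ onto $\bu[\{1,\dots,n\}]$. The
average of $\bp[\sigma]\,e_n\,\bp[\sigma]^{-1}$ over all bijections
$\sigma:\{1,\dots,n\}\to I$ is a projection onto $\bu[I]$, natural in $I$,
and its kernel is the complement.

A \emph{connected Hopf monoid} is a species $\bh$ with
$\bh[\emptyset]=\field$, equipped with natural maps
\[
\mu_{S,T}:\bh[S]\otimes\bh[T]\to\bh[I]
\quad\text{and}\quad
\Delta_{S,T}:\bh[I]\to\bh[S]\otimes\bh[T]
\]
for all $I=S\sqcup T$. We abbreviate $\mu_{S,T}(x\otimes y)$ to $xy$. The
product $\mu$ is associative, the coproduct $\Delta$ is coassociative, and
both are the canonical identifications when $S$ or $T$ is empty. They are
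linked by the \emph{compatibility axiom}: if $I=A\sqcup B=S\sqcup T$,
$x\in\bh[A]$ and $y\in\bh[B]$, then
\begin{equation}\label{e:compat}
\Delta_{S,T}(xy)=\sum x'y'\otimes x''y'',
\end{equation}
where
\[
\Delta_{A\cap S,\,A\cap T}(x)=\sum x'\otimes x''
\quad\text{and}\quad
\Delta_{B\cap S,\,B\cap T}(y)=\sum y'\otimes y''.
\]

A \emph{submonoid} is a subspecies $\bk$ that contains $1\in\bh[\emptyset]$
and is closed under products. It is a \emph{Hopf submonoid} if also
$\Delta_{S,T}(\bk[I])\subseteq\bk[S]\otimes\bk[T]$ for all $I=S\sqcup T$.
The \emph{free left $\bk$-module} on a species $\bq$ is $\bk\bdot\bq$, with
$\bk$ acting by multiplication on the first factor. Finally, $\bk_+\bh$ is
the subspecies of $\bh$ with components
\[
(\bk_+\bh)[I]=\sum_{\substack{S\sqcup T=I\\ S\neq\emptyset}}\bk[S]\,\bh[T],
\]
where $\bk[S]\,\bh[T]$ stands for $\mu_{S,T}(\bk[S]\otimes\bh[T])$.

\subsection{Freeness over a Hopf submonoid}

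Here is the main theorem of~\cite{AL}, with the isomorphism made explicit.

\begin{theorem}\label{t:main}
Suppose $\bk$ is a Hopf submonoid of a connected Hopf monoid $\bh$. For any
subspecies $\bq$ with $\bh=\bq\oplus\bk_+\bh$, the product
\[
\mu:\bk\bdot\bq\to\bh
\]
is an isomorphism of left $\bk$-modules. Consequently the left $\bk$-module
$\bh$ is free, and isomorphic to $\bk\bdot(\bh/\bk_+\bh)$.
\end{theorem}

\begin{proof}
A complement $\bq$ exists and is isomorphic to $\bh/\bk_+\bh$, so the
second assertion follows from the first. The map $\mu$ is a morphism of
left $\bk$-modules because the product is natural and associative.

\emph{Surjectivity.} The image of $\mu$ is a $\bk$-submodule containing
$\bq$. By induction on $|I|$, it contains $\bh[T]$ for all $T\subsetneq I$.
It therefore contains $\bq[I]+(\bk_+\bh)[I]=\bh[I]$.

\emph{Injectivity.} Let $z=\sum_{A\subseteq I}z_A$ be nonzero, with
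$z_A\in\bk[A]\otimes\bq[I\setminus A]$. Choose $S$ minimal under inclusion
with $z_S\neq0$, and put $T=I\setminus S$. If $z_A\ne0$, then either $A=S$
or $A$ meets $T$. Apply~\eqref{e:compat} to $x\in\bk[A]$ and
$y\in\bq[I\setminus A]$.
\begin{itemize}
\item If $A=S$, the two coproducts are $x\otimes1$ and $1\otimes y$, so
$\Delta_{S,T}(xy)=x\otimes y$.
\item If $A$ meets $T$, the factors $x''$ may be taken in $\bk[A\cap T]$
with $A\cap T\neq\emptyset$, so
$\Delta_{S,T}(xy)\in\bh[S]\otimes(\bk_+\bh)[T]$.
\end{itemize}
Thus the first component of $\Delta_{S,T}(\mu(z))$ in
\[
\bh[S]\otimes\bh[T]
=\bigl(\bh[S]\otimes\bq[T]\bigr)\oplus\bigl(\bh[S]\otimes(\bk_+\bh)[T]\bigr)
\]
is $z_S$. Hence $\mu(z)\neq0$.
\end{proof}

The statement for quotients follows by transposition, as
in~\cite[Section~2.2]{AL}. For a morphism $\pi:\bh\to\bk$ of connected Hopf
monoids, let $\hker(\pi)[I]$ be the common kernel of the maps
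$(\pi\otimes\id)\Delta_{S,T}$ with $S\sqcup T=I$ and $S\neq\emptyset$.

\begin{corollary}
If $\pi$ is surjective and each $\bh[I]$ is finite dimensional, then the
left $\bk$-comodules $\bh$ and $\bk\bdot\hker(\pi)$ are isomorphic.
\end{corollary}

\begin{proof}
The transpose of $\pi$ makes $\bk^*$ a Hopf submonoid of $\bh^*$, and the
annihilator of $\bk^*_+\bh^*$ in $\bh$ is $\hker(\pi)$. Now transpose the
isomorphism $\bh^*\cong\bk^*\bdot(\bh^*/\bk^*_+\bh^*)$ of
Theorem~\ref{t:main}.
\end{proof}

\section{Consequences and an example}\label{s:consequences}

From now on $\field$ is any field.

\subsection{Coideal submonoids and generating series}

Call a submonoid $\bk\subseteq\bh$ a \emph{left coideal submonoid} if
$\Delta_{S,T}(\bk[I])\subseteq\bh[S]\otimes\bk[T]$ for all $I=S\sqcup T$.
For a species $\bp$ with finite dimensional components, put
\[
\mathcal E_{\bp}(x)=\sum_{n\geq0}\dim\bp[\{1,\dots,n\}]\,\frac{x^n}{n!}.
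\]

\begin{proposition}\label{p:general}
Suppose $\bk$ is a left coideal submonoid of a connected Hopf monoid $\bh$.
\begin{itemize}
\item[(i)] The left $\bk$-module $\bh$ is free if and only if $\bk_+\bh$
has a complementary subspecies. In characteristic $0$, this is always the
case.
\item[(ii)] If each $\bh[I]$ is finite dimensional, then
$\mathcal E_{\bh}(x)=\mathcal E_{\bk}(x)\,\mathcal E_{\bh/\bk_+\bh}(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The proof of Theorem~\ref{t:main} places no condition on the factors
$x'$, and uses the characteristic only to find $\bq$. So a complement
yields freeness. Conversely, an isomorphism of modules $\bk\bdot\bp\to\bh$
carries $\bigoplus_{S\neq\emptyset}\bk[S]\otimes\bp[I\setminus S]$ onto
$(\bk_+\bh)[I]$. The images of the remaining summands
$\bk[\emptyset]\otimes\bp[I]$ form a complementary subspecies.

(ii) For each $I$, choose any linear complement $\bq[I]$ of
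$(\bk_+\bh)[I]$. The arguments for surjectivity and injectivity make no use
of naturality, so the product
$\bigoplus_{S\sqcup T=I}\bk[S]\otimes\bq[T]\to\bh[I]$ is still bijective.
Compare dimensions.
\end{proof}

\begin{remark}
By (ii), the test for Hopf submonoids in~\cite[Section~3.1]{AL} that
requires $\mathcal E_{\bh}(x)/\mathcal E_{\bk}(x)$ to have nonnegative
coefficients is valid over every field.
\end{remark}

\subsection{Failure of freeness in positive characteristic}

The complement in Proposition~\ref{p:general}(i) need not exist.

\begin{example}
Let $\field$ have characteristic $p>0$. Let $\bl^*$ be the dual of the Hopf
monoid of linear orders: $\bl^*[I]$ has the linear orders on $I$ as a
basis, the product is the sum of all shuffles, and the coproduct is
deconcatenation. Let $u_I$ be the sum of all linear orders on $I$. Then
$u_Su_T=u_I$ and $\Delta_{S,T}(u_I)=u_S\otimes u_T$, so these elements span
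a Hopf submonoid $\be$.

Suppose $\bl^*\cong\be\bdot\bq$, even just as species. Then
$\bq[\emptyset]\cong\field$, so $\be$ is isomorphic to a direct summand of
$\bl^*$. Thus for each $I$ there are a vector in $\bl^*[I]$ and a linear
functional on $\bl^*[I]$, both invariant under permutations of $I$, whose
pairing is $1$. But an invariant vector is a multiple of $u_I$, and an
invariant functional is constant on linear orders. For $|I|=p$ their
pairing is a multiple of $p!=0$, a contradiction. So $\bl^*$ is not free
over $\be$.
\end{example}

\end{document}
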